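\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Po}{P_{\mathbf 1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\LARGE Black noise and rigidity for recursive processes \\ on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A recursive tree process is non-endogenous when its innovations do not determine it. We ask what the missing randomness is. For the smoothing transformation it is Gaussian or Poisson noise spread over the boundary of the tree. We prove that a process with finitely many states is, given its innovations, independent of every such noise, and that outside an explicit critical case the missing randomness is a black noise. It is also black for Aldous's frozen percolation. For symmetric finite recursions we prove a rigidity theorem: the boundary noise determines the reduced recursion up to a relabelling of states. In particular this classifies the hierarchical noises of Tsirelson and Vershik up to isomorphism. Finally, in the primitive supercritical case, we compute the dimension of the spectral sets and show that Warren's boundary dynamics forget everything except the innovations.
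\end{abstract}

\section{Introduction}

Fix $d\geq2$, standard Borel probability spaces $(S,\mu)$ and $(E,\nu)$, and a measurable map $\phi:S^d\times E\to S$ that carries $\mu^{\otimes d}\otimes\nu$ to $\mu$. Write $G_n=\{1,\dots,d\}^n$ for level $n$ of the $d$-ary tree, $\emptyset$ for the root, and $\Gamma_n=G_0\cup\dots\cup G_n$. The recursive tree process of Aldous and Bandyopadhyay \cite{ab} consists of states $\xi=(\xi_u)$ and innovations $\epsilon=(\epsilon_u)$ satisfying
\begin{equation}
\xi_u=\phi(\xi_{u1},\dots,\xi_{ud},\epsilon_u)\qquad\text{at every vertex }u.
\end{equation}
Its law is fixed by requiring, for each $n$, that $(\xi_u;u\in G_n)$ and $(\epsilon_u;u\in\Gamma_{n-1})$ be independent variables with laws $\mu$ and $\nu$. Let $\xi^u=(\xi_{uv})_v$ and $\epsilon^u=(\epsilon_{uv})_v$ be the restrictions to the subtree at $u$. The pairs $(\xi^u,\epsilon^u)$, $u\in G_n$, are independent copies of $(\xi,\epsilon)$, and are independent of the innovations on $\Gamma_{n-1}$. Let $\HH$ be the $L^2$ space of the process, $\KK$ the subspace of functions of $\epsilon$, and $\HH_n$ the subspace of functions of $(\xi_u;u\in G_n)$ and $(\epsilon_u;u\in\Gamma_{n-1})$. The process is \emph{endogenous} if $\HH=\KK$.

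For finite $S$, Warren \cite{w} showed that endogeny is governed by the Perron--Frobenius eigenvalue of the two-point motion. He also raised the question of describing the randomness that remains when endogeny fails, while doubting that a general description was possible. His model for an answer was the smoothing transformation, where one adds to the innovations a Gaussian or Poisson noise on the boundary of the tree; see Durrett and Liggett \cite{dl} and Alsmeyer and Meiners \cite{am}. Subsequent work, such as \cite{mss,jps,rst,rss}, has been concerned with deciding whether additional randomness is present. Our subject is what it looks like.

Let $\partial=\{1,\dots,d\}^{\mathbb N}$ be the boundary, and $\partial_u$ the set of rays through $u$, of diameter $d^{-|u|}$. Given $\epsilon$, the variables $\xi^u$, $u\in G_n$, are independent and together determine $\xi$. Attaching $\xi^u$ to $\partial_u$ therefore defines a factorization, or noise, over $\partial$ in the sense of Tsirelson and Vershik \cite{tv}. Its \emph{first chaos} consists of those $F\in\HH$ for which $\EE(F\mid\epsilon)=0$ and
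\begin{equation}
F=\sum_{u\in G_n}\EE(F\mid\epsilon,\xi^u)\qquad\text{for every }n.
\end{equation}
Following Tsirelson's terminology \cite{t}, we call the process \emph{black} if it is not endogenous and its first chaos is nevertheless trivial.

We next say what a Gaussian or Poisson description would be. On an enlarged probability space let $N=(N_G,N_P)$ be, given $\epsilon$, a Gaussian white noise and an independent Poisson random measure on $\partial\times\mathbb R$. Their $\sigma$-finite intensities may depend on $\epsilon$. Let $N^u$ be the restriction to $\partial_u\times\mathbb R$. We call $N$ a \emph{classical boundary noise} if, for each $n$, the pairs $(\xi^u,N^u)$, $u\in G_n$, are independent given $\epsilon$. This holds in particular if $N$ \emph{represents} the process, meaning that each $\xi_u$ is a function of $\epsilon$ and $N^u$. We call $N$ \emph{diffuse} if the intensities give no mass to any fibre $\{\omega\}\times\mathbb R$.

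Whenever $S$ is finite we assume that $\mu$ charges every state. We then define a matrix $M$, indexed by unordered pairs of distinct states, by
\begin{equation}
M(\{x,x'\},\{y,y'\})=\sum_{i=1}^d\PP\bigl(\{\phi_i(x),\phi_i(x')\}=\{y,y'\}\bigr),
\end{equation}
where $\phi_i(x)$ is $\phi(\xi_1,\dots,\xi_d,\epsilon_\emptyset)$ with $\xi_i$ replaced by $x$. In the setting of \cite{w}, where $d=2$ and $\phi$ is symmetric, the spectral radius of $M$ is the number called $2\rho$ there.

\begin{theorem}\label{finite}
Let $S$ be finite.
\begin{enumerate}
\item[(a)] Given $\epsilon$, every diffuse classical boundary noise is independent of $\xi$. In particular no such noise represents a non-endogenous process.
\item[(b)] Suppose that no irreducible class of $M$ has spectral radius exactly $1$. Then the process is either endogenous or black, and (a) holds without the word ``diffuse''.
\end{enumerate}
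\end{theorem}

Tsirelson and Vershik \cite[Section 4a]{tv} obtained examples of black noise from a class of finite recursions without innovations. Theorem \ref{finite} shows that their phenomenon is the rule for finite recursions, with or without innovations.

Neither of its hypotheses can be dropped. Suppose, as in an example of \cite{w}, that each vertex copies a fair sign from a daughter selected by its innovation. Then $M=1$, and $\xi_\emptyset$ belongs to the first chaos: it is a sign sitting at the end of one ray. For a countable example take $S=\mathbb Z$, $\phi(x,y)=\max(x,y)-1$ and $\mu(-\infty,k]=\exp(-2^{-k})$. This process is represented by a uniform Poisson measure on $\partial\times(0,\infty)$. Indeed, if $s_u$ is the height of the lowest point over $\partial_u$, we may take $\xi_u=\lceil |u|-\log_2s_u\rceil$.

For arbitrary $S$, Proposition \ref{criterion} below gives a necessary and sufficient condition for blackness. We verify it for the frozen percolation process of Aldous \cite{a}. Here $d=2$, the innovations are activation times, uniform on $[0,1]$, and $S=(\frac12,1]\cup\{\infty\}$, with
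\begin{equation}\label{frozenrec}
\phi(x,y,z)=\begin{cases}x\wedge y&\text{if }x\wedge y>z,\\ \infty&\text{otherwise,}\end{cases}
\qquad \mu(dx)=\frac{dx}{2x^2}+\frac12\delta_\infty(dx).
\end{equation}
R\'ath, Swart and Terpai \cite{rst} answered a question of Aldous by proving that this process is not endogenous.

\begin{theorem}\label{frozen}
Frozen percolation on the binary tree is black. Given the activation times, it is independent of every classical boundary noise.
\end{theorem}

One could still hope to describe the additional randomness by borrowing it from some other, simpler recursion. The next result shows that there is essentially no freedom to do this. Let $\eta$ be a second recursive tree process with the same innovations, having state space $S'$ and recursion $\psi$. We say that $\xi$ is a \emph{factor} of $\eta$ if it can be realized, jointly with $\epsilon$, as $\xi_u=\Phi_u(\eta^u,\epsilon^u)$ for measurable maps $\Phi_u$. The factor is \emph{self-similar} if $\Phi_u$ does not depend on $u$. An \emph{isomorphism} is a coupling in which each process is a factor of the other.

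Redundant states have to be removed first. For finite $S$, a \emph{congruence} is an equivalence relation respected by $\phi(\cdot,z)$ for almost every $z$. The classes $[\xi_u]$ then form a recursive tree process. We call $\xi$ \emph{reduced} if equality is the only congruence for which $\xi$ is a function of $\epsilon$ and $([\xi_u])_u$. Choosing a congruence with this property and with as few classes as possible, we see that every finite process is self-similarly isomorphic to a reduced one. Let $p_u$ and $p'_u$ be the conditional laws of $\xi_u$ and $\eta_u$ given $\epsilon$; they depend only on $\epsilon^u$.

\begin{theorem}\label{rigid}
Suppose that $S$ is finite, that $\phi$ is symmetric in its first $d$ arguments, and that $\xi$ is reduced and is a factor of $\eta$.
\begin{enumerate}
\item[(a)] If the factor is self-similar, then $\xi_u=g(\eta_u,\epsilon^u)$ for a measurable map $g$.
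\item[(b)] If $S'$ is finite, then for almost every $\epsilon$ there are maps $g_u:\supp p'_u\to\supp p_u$, carrying $p'_u$ to $p_u$, such that for all $u$ and all $y_i\in\supp p'_{ui}$,
\begin{equation}\label{inter}
g_u\bigl(\psi(y_1,\dots,y_d,\epsilon_u)\bigr)=\phi\bigl(g_{u1}(y_1),\dots,g_{ud}(y_d),\epsilon_u\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Call a family $(g_u)$ as in (b) a \emph{relabelling} if every $g_u$ is a bijection.

\begin{corollary}\label{class}
Consider two finite, symmetric, reduced processes with the same innovations. They are self-similarly isomorphic if and only if they differ by a relabelling of the form $g_u=g(\cdot,\epsilon^u)$, with $g$ measurable. If each is a factor of the other, then for almost every $\epsilon$ they differ by a relabelling. When there are no innovations, they are isomorphic if and only if they differ by a relabelling.
\end{corollary}

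Thus the entropy of $\xi_\emptyset$ given $\epsilon$, computed for the reduced process, is an isomorphism invariant. For another illustration, let $\phi$ be addition in a finite abelian group and let $\mu$ be uniform. The process is reduced, since $\xi_\emptyset$ is uniform on its class given the classes on any level. By \eqref{inter}, a relabelling makes $g_\emptyset-g_\emptyset(0)$ a group isomorphism. So the boundary noise determines the group.

Our last result concerns dynamics. Let $\Po$ be the projection of $L^2(\mu)$ onto the constants, and let $A_n$ be the sum over $u\in G_n$ of $I-\Po$ acting on the variable $\xi_u$. Then $-A_n$, acting on $\HH_n$, generates the dynamics that refresh the states on level $n$ at rate one. Theorem 2 of \cite{w} states that, if the two-point matrix of that paper is primitive and $2\rho>1$, then $(2\rho)^{-n}A_nP_{\HH_n}$ converges in the strong resolvent sense to a self-adjoint operator $-Q_\infty$. Its kernel contains $\KK$, and we show that it contains nothing else. The spectral set in part (a) is the random closed subset of $\partial$ defined in Section 2.

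\begin{theorem}\label{dyn}
Let $S$ be finite and let $M$ be primitive, with spectral radius $m>1$. Then the process is black, and the following hold.
\begin{enumerate}
\item[(a)] For every $F\in\HH$, almost every non-empty spectral set of $F$ has Hausdorff dimension $\log m/\log d$.
\item[(b)] The operators $e^{-t_nA_n}P_{\HH_n}$ converge strongly to $I$ if $m^nt_n\to0$, and to $P_\KK$ if $m^nt_n\to\infty$.
\item[(c)] Under the hypotheses of Theorem 2 of \cite{w}, $e^{tQ_\infty}\to P_\KK$ strongly as $t\to\infty$. In particular $\ker Q_\infty=\KK$.
\end{enumerate}
\end{theorem}

Frozen percolation behaves differently: we shall see that its non-empty spectral sets are Cantor sets of dimension zero.

Section 2 develops the general criterion, and the four sections after it prove the four theorems in order. We use Tsirelson's spectral theory of noises \cite{t}, together with Warren's operator form of the bivariate recursion and his idea of treating spectral sets as if they were branching processes. Warren linearizes the bivariate recursion at the diagonal coupling. We linearize it at the conditionally independent coupling, which corresponds to the minimal solution of Mach, Sturm and Swart \cite{mss}. For a branching process this amounts to differentiating the generating function at the extinction probability. Theorem \ref{finite} is then the counterpart of the dichotomy between extinction and explosion, and Theorem \ref{dyn} that of the Kesten--Stigum theorem. For planar percolation, statements like (a) and (b) of Theorem \ref{dyn} are due to Garban, Pete and Schramm \cite{gps}.

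\section{Spectral sets and the first chaos}

In this section $S$ is arbitrary. We identify $f\in L^2(\mu)$ with $f(\xi_\emptyset)\in\HH_0$.

For $B\subseteq G_n$ let $P_B$ be conditional expectation given $\epsilon$ and $(\xi^u;u\in B)$. For a closed set $Z\subseteq\partial$ let $Z_n$ be the set of $u\in G_n$ such that $\partial_u$ meets $Z$. With $\epsilon$ fixed, the $L^2$ space of $\xi$ is the tensor product of those of the $\xi^u$, $u\in G_n$. Split each factor into the constants and their orthogonal complement. The resulting decompositions are consistent in $n$, so each $F\in\HH$ determines a finite measure $\sigma_F^\epsilon$ on closed sets by
\begin{equation}
\sigma_F^\epsilon(Z_n\subseteq B)=\EE\bigl(|P_BF|^2\mid\epsilon\bigr).
\end{equation}
We put $\sigma_F=\EE\sigma^\epsilon_F$ and call $Z$, under $\sigma_F$, the \emph{spectral set} of $F$. The mass that $\sigma_F$ gives to any event is a quadratic form in $F$, bounded by $\|F\|^2$. To show that an event is null for all $F$ it is therefore enough to consider a total set of vectors, such as the bounded elements of $\bigcup_n\HH_n$.

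Let $\tau_F^\epsilon$ be the restriction of $\sigma_F^\epsilon$ to singletons, viewed as a measure on $\partial$. The projections $J_n=\sum_{u\in G_n}(P_{\{u\}}-P_\KK)$ decrease to the projection $J$ onto the first chaos, and $\|J_nF\|^2=\sigma_F(|Z_n|=1)$. Hence
\begin{equation}
\|JF\|^2=\sigma_F(|Z|=1)=\EE\,\tau^\epsilon_F(\partial).
\end{equation}

For bounded operators $L_1,\dots,L_d$ on $L^2(\mu)$ define $\QQ(L_1,\dots,L_d)$ by
\begin{equation}
\bigl(f,\QQ(L_1,\dots,L_d)g\bigr)=\bigl(f\circ\phi,(L_1\otimes\dots\otimes L_d\otimes I)\,g\circ\phi\bigr),
\end{equation}
and put $\QQ L=\QQ(L,\dots,L)$. On positive operators $\QQ$ is increasing in each argument. The space $\HH_n$ is a tensor product of copies of $L^2(\mu)$ and $L^2(\nu)$. We write $\bigotimes_{u\in G_n}L_u$ for the operator on $\HH_n$ that acts as $L_u$ on the variable $\xi_u$ and as the identity on the innovations. By induction $(f,L^{\otimes G_n}f)=(f,(\QQ^nL)f)$.

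Let $\LL$ be the class of positive semidefinite operators $L$ such that $(f,Lg)=\int f(x)g(x')\lambda_L(dx,dx')$ for a symmetric coupling $\lambda_L$ of $\mu$ with itself. These satisfy $\Po\leq L\leq I$. The map $\QQ$ preserves $\LL$, on which it is the bivariate map of \cite{ab}. Define $L_*\in\LL$, $V$ and $R_*$ by
\begin{equation}
(f,L_*g)=(P_\KK f,P_\KK g),\qquad V=I-L_*,\qquad (f,R_*g)=(Jf,Jg).
\end{equation}
The coupling $\lambda_*=\lambda_{L_*}$ is the law of two copies of $\xi_\emptyset$ that are independent given $\epsilon$, and endogeny means $V=0$. Martingale convergence gives $\QQ^n\Po\uparrow L_*$. Checking on product vectors, we find that for $F\in\HH_n$
\begin{equation}\label{cyl}
\sigma_F(Z_n\subseteq B)=\bigl(F,(I^{\otimes B}\otimes L_*^{\otimes G_n\setminus B})F\bigr).
\end{equation}
In particular $\QQ L_*=L_*$. The derivative of $\QQ$ at this fixed point is the order-preserving linear map
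\begin{equation}
\DD R=\QQ(R,L_*,\dots,L_*)+\dots+\QQ(L_*,\dots,L_*,R).
\end{equation}
Finally, the expected mass of the non-atomic part of $\tau_f^\epsilon$ is a quadratic form in $f$, because taking the non-atomic part is a linear operation on measures. We write it as $(f,R_cf)$, so that $0\leq R_c\leq R_*\leq V$.

\begin{proposition}\label{criterion}
\begin{enumerate}
\item[(i)] $\DD^nV\downarrow R_*$, and $R_*$ is the largest solution of $\DD R=R$ with $0\leq R\leq V$. Also $\DD R_c=R_c$.
\item[(ii)] The first chaos is trivial if and only if $R_*=0$. If $R_c=0$, then for every $F\in\HH$ the measure $\tau^\epsilon_F$ is almost surely purely atomic.
\item[(iii)] If $R_*=0$, then almost every spectral set has no isolated point, and $\QQ^n(L_*+rV)\to L_*$ weakly for $0\leq r<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in\HH_n$ and $u\in G_n$. Integrating each $\xi_v$, $v\in G_n\setminus\{u\}$, against $p_v$ gives $P_{\{u\}}F=a_u(\xi_u)$. Here $a_u$ is a random element of $L^2(\mu)$ that depends only on the innovations outside the subtree at $u$. For a bounded operator $R$ let $R^{[u]}$ be the tensor product of $R$ at $u$ and $L_*$ at the other vertices of $G_n$. Checking again on product vectors,
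\begin{equation}\label{local}
\EE\,(a_u,Ra_u)=(F,R^{[u]}F).
\end{equation}
Since $\QQ L_*=L_*$, induction gives $\sum_{u\in G_n}(f,R^{[u]}f)=(f,(\DD^nR)f)$. As $a_u$ is independent of $(\xi^u,\epsilon^u)$, we have $\|(P_{\{u\}}-P_\KK)F\|^2=\EE(a_u,Va_u)$. Thus $\|J_nf\|^2=(f,(\DD^nV)f)$, and $\DD^nV\downarrow R_*$.

The restriction of $\tau_F^\epsilon$ to $\partial_u$ is the measure $\tau^{\epsilon^u}_{a_u}$ of the process on the subtree at $u$. Using the same independence and \eqref{local}, we obtain
\[
\|JF\|^2=\sum_{u\in G_n}(F,R_*^{[u]}F),
\]
and the same formula with $R_c$ for the expected non-atomic mass of $\tau^\epsilon_F$. This proves (ii), by the density of $\bigcup_n\HH_n$. Taking $n=1$ and $F=f$ gives $\DD R_*=R_*$ and $\DD R_c=R_c$. Any solution $R\leq V$ satisfies $R=\DD^nR\leq\DD^nV$, which completes (i).

For (iii), let $F$ be a product over $v\in G_n$ of bounded functions of $(\epsilon,\xi^v)$. Under $\sigma^\epsilon_F$ the sets $Z\cap\partial_v$ have a product law. Since the first chaos of each subtree is trivial, $\sigma_F(|Z\cap\partial_u|=1)=0$ for $u\in G_n$. Such products are total, so there are no isolated points. In particular $Z$ is empty or infinite. By \eqref{cyl},
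\[
\bigl(f,\QQ^n(L_*+rV)f\bigr)=\int r^{|Z_n|}\,d\sigma_f\longrightarrow\sigma_f(Z=\emptyset)=(f,L_*f).\qedhere
\]
\end{proof}

The next proposition rests on the relation between multiplicative and additive functionals, familiar from \cite{tv,t}.

\begin{proposition}\label{disjoint}
Let $N$ be a classical boundary noise. Suppose either that $R_*=0$, or that $R_c=0$ and $N$ is diffuse. Then $N$ and $\xi$ are independent given $\epsilon$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{criterion}(ii) to the indicators of a countable algebra generating $\sigma(\xi)$. It follows that, for almost every $\epsilon$, the measures $\tau_F^\epsilon$ are zero in the first case, and purely atomic in the second, simultaneously for all complex $F$ that are square integrable under the conditional law of $\xi$. Fix such an $\epsilon$ and work conditionally on it.

Let $\alpha$ and $\beta$ be the two intensities. Let $X=N_G(g)+N_P(h)$, where $g\in L^2(\alpha)$ and $h$ vanishes off a set of finite $\beta$-measure, and let $X_u$ be the contribution of $\partial_u\times\mathbb R$. The variables $Y_u=e^{iX_u}/\EE e^{iX_u}$ satisfy $\EE|Y_u|^2=\exp\kappa(\partial_u)$, where
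\[
\kappa(A)=\int_{A\times\mathbb R}g^2\,d\alpha+2\int_{A\times\mathbb R}(1-\cos h)\,d\beta .
\]
Put $F_u=\EE(Y_u\mid\xi^u)$, which has mean one. Independence of the pairs $(\xi^v,N^v)$ gives $F_u=\prod_{j=1}^dF_{uj}$, with independent factors. Hence $\EE|F_u|^2=\exp\hat\kappa(\partial_u)$ for a measure $\hat\kappa$ with $0\leq\hat\kappa\leq\kappa$. For $F=F_\emptyset$ we get
\[
\tau_F^\epsilon(\partial_u)=\lim_{n\to\infty}\sum_{v\in G_n}\bigl(e^{\hat\kappa(\partial_{uv})}-1\bigr)\geq\hat\kappa(\partial_u),
\]
with equality when $\hat\kappa$ has no atoms. In either case $\hat\kappa=0$, so $F=1$. Thus $\EE(e^{iX}\mid\xi)=\EE e^{iX}$ for all $X$ in a vector space of variables that generates $N$.
\end{proof}

We also need a first moment bound. Let $F^{(u)}$ be the value of $F$ after $\xi^u$ has been resampled given $\epsilon$ and the ancestors of $u$ recomputed. Then
\begin{equation}\label{first}
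\int|Z_n|\,d\sigma_F=\sum_{u\in G_n}\|F-P_{G_n\setminus\{u\}}F\|^2=\tfrac12\sum_{u\in G_n}\EE\bigl(F-F^{(u)}\bigr)^2 .
\end{equation}
The old and new values of $\xi_u$ have joint law $\lambda_*$. They are independent of the innovations along the path from $u$ to the root, and of the states adjacent to that path. Let $\pi_n$ be the expected number of $u\in G_n$ whose resampling changes $\xi_\emptyset$. For bounded $F\in\HH_l$ the quantity \eqref{first} is at most $2\|F\|_\infty^2d^l\pi_{n-l}$. Covering $Z$ by the sets $\partial_u$, $u\in Z_n$, we conclude that for $\gamma>1$
\begin{equation}\label{upper}
\pi_n=O(\gamma^n)\quad\Longrightarrow\quad\dim Z\leq\frac{\log\gamma}{\log d}\quad\sigma_F\text{-a.e., for all }F\in\HH.
\end{equation}

\section{The finite case: blackness}

For finite $S$ and $L\in\LL$, let $\lambda_L^-$ be the row vector of masses that $\lambda_L$ gives to unordered pairs of distinct states.

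\begin{proof}[Proof of Theorem \ref{finite}]
Put $U=V-R_*$. By Proposition \ref{criterion}(i), $U\geq0$ and $\DD^nU\to0$. Since $L^2(\mu)$ is finite-dimensional, a positive operator that vanishes on $\ker U$ is at most $CU$ for some constant $C$. Applying $\DD^n$, we see that
\begin{equation}\label{principle}
R\geq0,\quad\DD R=R,\quad\ker U\subseteq\ker R\qquad\Longrightarrow\qquad R=0 .
\end{equation}
It is therefore enough to understand the functions in $\ker U$.

Suppose that $Uf=0$. Then $f-P_\KK f$ belongs to the first chaos. For almost every $\epsilon$ and every $n$, it is a sum over $u\in G_n$ of conditionally independent variables with variances $\tau^\epsilon_f(\partial_u)$. A sum of $k$ independent non-degenerate real variables has at least $k+1$ points in its support, whereas $f$ takes at most $|S|$ values. So on each level at most $|S|-1$ of the variances are non-zero. Hence $\tau^\epsilon_f$ has finite support and $R_cf=0$. By \eqref{principle} $R_c=0$, and Proposition \ref{disjoint} gives (a).

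Now suppose that $R_*\neq0$. By \eqref{principle} there is an $f$ with $Uf=0$ and $(f,R_*f)>0$. Its spectral set has at most one point. With $h(\{x,x'\})=\frac12(f(x)-f(x'))^2$, formula \eqref{first} becomes
\begin{equation}\label{const}
\lambda_*^-M^nh=(f,R_*f)>0\qquad\text{for all }n.
\end{equation}
Let $D$ be the set of pairs that can be reached from the support of $\lambda_*^-$ and from which the support of $h$ can be reached. It is a union of irreducible classes, and \eqref{const} is unchanged if $M$ and the two vectors are restricted to $D$. Thus the powers of the restriction $M_D$ do not tend to zero. They are bounded, because each entry of $M_D^n$ is at most $C\lambda_*^-M^{n+k}h$ for some $C$ and $k$ not depending on $n$. So $M_D$ has spectral radius $1$, and so does one of its classes. Under the hypothesis of (b) we must therefore have $R_*=0$, and Propositions \ref{criterion} and \ref{disjoint} finish the proof.
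\end{proof}

\section{Frozen percolation}

The principle \eqref{principle} is not available here. We first show that $V$ and $R_*$ are scale invariant, and then that $\DD R=R$ has no non-zero scale invariant solution. The scale invariance of $V$ was found in \cite{rst} by means of a continuum tree. We give another proof, which applies to $R_*$ as well. The only result we take from \cite{rst} is that $V\neq0$.

Apply the map $x\mapsto(2-1/x)^+$ to the finite states and to the innovations. The recursion \eqref{frozenrec} keeps its form, but now $S=(0,1]\cup\{\infty\}$, $\mu(ds)=\frac12ds+\frac12\delta_\infty(ds)$, and the innovations have distribution function $H(z)=1/(2-z)$ on $[0,1]$.

Let $e_s$ be the indicator of $(0,s]$. The \emph{kernel} of a bounded self-adjoint operator $W$ is the continuous function $W(s,t)=(e_s,We_t)$ on $[0,1]^2$. It determines $W$ if $W1=0$. We write $W\preceq W'$ if $W'-W$ is a positive semidefinite kernel, and we put
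\begin{equation}
\BB W(s,t)=\int_0^{s\wedge t}\bigl(W(s,t)-W(z,t)-W(s,z)+W(z,z)\bigr)\,dz .
\end{equation}

\begin{lemma}\label{eqs}
Let $W$ and $R$ be bounded self-adjoint operators that annihilate constants. The equations $\QQ(I-W)=I-W$ and $\DD R=R$ are respectively equivalent to
\begin{align}
\bigl(s\vee t+W(s,t)\bigr)W(s,t)&=\BB W(s,t),\label{nonlin}\\
\bigl(s\vee t+2V(s,t)\bigr)R(s,t)&=\BB R(s,t).\label{lin}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi_z$ be multiplication by the indicator of $(z,1]$. For a smooth function $h$ on $[0,1]$ put $\BB_hW=\int\chi_zW\chi_z\,dh(z)$, where $dh$ includes an atom $h(0)$ at $0$. Since $\chi_z\chi_{z'}=\chi_{z\vee z'}$, we have $\BB_h\BB_k=\BB_{hk}$. On kernels $\BB_1$ is the identity, and $h(z)=z$ gives $\BB$. So $\BB_H$ has inverse $2-\BB$.

If $f(\infty)=0$ then $f(\phi(x,y,z))=(\chi_zf)(x\wedge y)$. Also $e_s(x\wedge y)=1-(1-e_s(x))(1-e_s(y))$. Consequently $\QQ(R,I-W)=\QQ(I-W,R)$ has kernel
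\[
\BB_H\Bigl[R(s,t)\bigl(1-\tfrac12(s\vee t)-W(s,t)\bigr)\Bigr].
\]
Hence $I-\QQ(I-W)=\QQ(W,I)+\QQ(I-W,W)$ has kernel $\BB_H[(2-s\vee t-W)W]$, and $\DD R$ has kernel $\BB_H[(2-s\vee t-2V)R]$, the products being pointwise. Both operators annihilate constants. Equate their kernels to $W$ and $R$, and apply $2-\BB$.
\end{proof}

\begin{lemma}\label{scale}
For $0<a\leq1$ and $s,t\in[0,1]$ we have $V(as,at)=aV(s,t)$ and $R_*(as,at)=aR_*(s,t)$.
\end{lemma}

\begin{proof}
Identifying all states above $a$ with $\infty$ gives another recursive tree process. The proof of Lemma \ref{eqs} applies to it, with kernels on $[0,a]^2$. Its kernels $V$, $\DD^nV$ and $R_*$ are the restrictions of the original ones. Let $C(s,t)=\frac12(s\wedge t)-\frac14st$ be the kernel of $I-\Po$. On $[0,a]^2$ we have two extremal properties:
\begin{enumerate}
\item[(1)] $V$ is the largest solution of \eqref{nonlin} with $0\preceq W\preceq C$;
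\item[(2)] $R_*$ is the largest solution of \eqref{lin} with $0\preceq R\preceq V$.
\end{enumerate}
Indeed, a kernel as in (1) comes from an operator with $0\leq W\leq I-\Po$, and then $I-W=\QQ^n(I-W)\geq\QQ^n\Po\uparrow L_*$. Property (2) is Proposition \ref{criterion}(i).

For a kernel on $[0,a]^2$ put $W^a(s,t)=a^{-1}W(as,at)$. This is an order-preserving bijection onto the kernels on $[0,1]^2$, and $W$ solves \eqref{nonlin} if and only if $W^a$ does. The kernel corresponding to $C$ is
\[
C_a(s,t)=\tfrac12(s\wedge t)-\frac{st}{4a}\preceq C(s,t).
\]
So the kernel $W$ with $W^a=V$ is admissible in (1), which gives $V\preceq V^a$.

For the reverse inequality, note that if $\xi_\emptyset\leq a$ then along some ray from the root all innovations are at most $a$. The existence of such a ray is an event determined by $\epsilon$. Its probability is the largest root of $x=H(a)(2x-x^2)$, which is $a$. By the Cauchy--Schwarz inequality, $\|P_\KK f\|^2\geq a^{-1}(\int f\,d\mu)^2$ for every $f$ supported in $(0,a]$. This says that $V\preceq C_a$ on $[0,a]^2$. Hence $V^a\preceq C$, and (1) on $[0,1]^2$ gives $V^a\preceq V$.

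Thus $V^a=V$. The scaling now also matches the kernels admissible in (2) on $[0,a]^2$ with those on $[0,1]^2$, and so $R_*^a=R_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
By Propositions \ref{criterion} and \ref{disjoint} it suffices to show that $R_*=0$. By Lemma \ref{scale} the kernels $V$ and $R_*$ are determined by $v(r)=V(r,1)$ and $c(r)=R_*(r,1)$. Put
\[
k(w)=\tfrac12w(1)-\int_0^1w,\qquad b(r)=1-r+2v(r).
\]
If $W$ is a scale invariant kernel and $w(r)=W(r,1)$, then $\BB W(r,1)=rw(r)-\int_0^rw+k(w)r^2$. Equations \eqref{nonlin} and \eqref{lin} therefore give
\begin{align}
b(r)v(r)+\int_0^rv&=k(v)r^2+v(r)^2,\label{veq}\\
b(r)c(r)+\int_0^rc&=k(c)r^2.\label{ceq}
\end{align}

Let $(X,X')$ have law $\lambda_*$. For $s\leq t$ we have $V(s,t)=\PP(X\leq s,X'>t)$. So for $0<s\leq r\leq1$,
\[
\frac{v(r)}r=\frac1s\,\PP(X\leq s,\ X'>s/r).
\]
It follows that $v(r)/r$, and with it $v(r)$, is non-negative and non-decreasing. As $V\neq0$ we have $v(1)>0$. Then $b$ is continuous and strictly positive on $[0,1]$, and \eqref{veq} at $r=1$ shows that $k(v)>0$.

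If $k(c)=0$, then \eqref{ceq} and Gronwall's lemma give $c=0$, as required. Suppose that $k(c)\neq0$, and let $w=v-\frac{k(v)}{k(c)}c$. Then
\begin{equation}\label{weq}
k(w)=0,\qquad b(r)w(r)+\int_0^rw=v(r)^2 .
\end{equation}
Set $y(r)=r^{-2}\int_0^rw$. The first equation of \eqref{weq} says that $y'(1)=0$. The second, with $v(r)\leq rv(1)$, gives $\int_0^rw=O(r^3)$, so $y(0+)=0$. It can also be rewritten as
\[
y'=\alpha\,(\bar y-y),\qquad\alpha(r)=\frac{r+2b(r)}{rb(r)}>0,\qquad
\bar y(r)=\frac{v(r)}r\cdot\frac{v(r)}{2-r+4v(r)} .
\]
Both factors of $\bar y$ are non-negative and non-decreasing, and $\bar y(1)>0$. The function $z=\bar y(1)-y$ is therefore positive near $0$ and satisfies $z'\geq-\alpha z$ on $(0,1]$. Hence $z(1)>0$ and $y'(1)=\alpha(1)z(1)>0$, a contradiction.
\end{proof}

\begin{corollary}
Almost every non-empty spectral set of frozen percolation is a Cantor set of Hausdorff dimension zero.
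\end{corollary}

\begin{proof}
There are no isolated points, by Proposition \ref{criterion}(iii). Pass two states $x<x'$ through one step of the recursion, with common sibling state $y$ and innovation $z$. They can remain distinct only if $y>x$. If moreover $z<x$, the smaller state is still $x$; this has probability $(1-x/2)H(x)=\frac12$. If $z\geq x$ and they remain distinct, the smaller state exceeds $z$. Fix $j\geq1$, give a pair with smaller state $x$ the weight $e^{-jx}$, and give the diagonal weight zero. Since $H'\leq1$, twice the expected weight after one step is at most
\[
e^{-jx}+2\int_x^1e^{-jz}\,dz\leq(1+2/j)e^{-jx}.
\]
Thus $\pi_n\leq e^j(1+2/j)^n$ for every $j$, and \eqref{upper} applies.
\end{proof}

\section{Rigidity}

In this section $S$ is finite and $\phi$ is symmetric. Given $L_v\in\LL$ for $v\in G_n$, put
\begin{equation}
\Delta\bigl((L_v)\bigr)=1-\sum_{x\in S}\Bigl(\mathbf 1_x,\bigotimes_{v\in G_n}L_v\,\mathbf 1_x\Bigr).
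\end{equation}
This is the probability that two copies of the recursion disagree at the root, when they share the innovations on $\Gamma_{n-1}$ and start on level $n$ from independent pairs with laws $\lambda_{L_v}$. We write $\Delta_n(L)$ when all the $L_v$ equal $L$. For an equivalence relation $\sim$ on $S$, let $P_\sim\in\LL$ be the projection onto the functions that are constant on its classes.

\begin{lemma}\label{hit}
If $0<c\leq1$ and $L_v\leq I-c(I-P_\sim)$ for all $v$ in a set $A\subseteq G_n$, then
\[
\Delta\bigl((L_v)\bigr)\geq c\,|A|\,d^{-n}\Delta_n(P_\sim).
\]
\end{lemma}

\begin{proof}
For $B\subseteq G_n$ put $w(B)=\sum_x\|((I-P_\sim)^{\otimes B}\otimes P_\sim^{\otimes G_n\setminus B})\mathbf 1_x\|^2$. This is a probability distribution on subsets of $G_n$, and $1-w(\emptyset)=\Delta_n(P_\sim)$. By the symmetry of $\phi$ it is invariant under the automorphisms of the tree, which act transitively on $G_n$. Bounding $L_v$ by $I$ outside $A$, we get
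\[
\Delta\bigl((L_v)\bigr)\geq\sum_Bw(B)\bigl(1-(1-c)^{|A\cap B|}\bigr)
\geq c\sum_{v\in A}\sum_{B\ni v}\frac{w(B)}{|B|}.
\]
The inner sum does not depend on $v$, so it equals $d^{-n}(1-w(\emptyset))$.
\end{proof}

\begin{lemma}\label{essential}
If $\xi$ is reduced, then $\liminf_n\Delta_n(P_\sim)>0$ for every equivalence relation $\sim$ other than equality.
\end{lemma}

\begin{proof}
Fix a sequence $n_j\to\infty$. Call $L\in\LL$ negligible if $\Delta_{n_j}(L)\to0$, and call a relation $\sim$ negligible if $P_\sim$ is. We make three observations.

First, if $L$ is negligible then so is the equivalence relation $\sim$ generated by the support of $\lambda_L$. Indeed, the kernel of the operator $I-L$ is the range of $P_\sim$. So $L\leq I-c(I-P_\sim)$ for some $c>0$, and Lemma \ref{hit} applies with $A=G_n$.

Second, the join of two negligible relations is negligible. Let $P$ and $P'$ be their projections. Composing couplings gives $\Delta_n(PP'P)\leq2\Delta_n(P)+\Delta_n(P')$, and the support of $\lambda_{PP'P}$ generates the join.

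Third, if $L$ is negligible then so is $\QQ L$. A disagreement at the root requires one at a daughter, so $\Delta_n(\QQ L)=\Delta_{n+1}(L)\leq d\Delta_n(L)$.

By the second observation there is a largest negligible relation $\sim$. By the other two it contains the support of the coupling of $\QQ P_\sim$, which means that it is a congruence. Now $\Delta_n(P_\sim)$ is the sum over $x$ of the expected conditional variances of $\mathbf 1_x(\xi_\emptyset)$, given $([\xi_v];v\in G_n)$ and $(\epsilon_v;v\in\Gamma_{n-1})$. So $\xi_\emptyset$, and likewise every $\xi_u$, is a function of the classes and the innovations. Since $\xi$ is reduced, $\sim$ is equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Realize $\xi$ as a factor of $\eta$. Let $L_v\in\LL$ correspond to two copies of $\xi_v$ that are independent given $(\eta_v,\epsilon^v)$, and let $\delta_v$ be the probability that they differ. We claim that
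\begin{equation}\label{average}
d^{-n}\sum_{v\in G_n}\delta_v\longrightarrow0 .
\end{equation}
The $\sigma$-algebras $\mathcal G_n=\sigma(\epsilon,(\eta_v;v\in G_n))$ increase to $\sigma(\epsilon,\eta)$. By the independence of the subtrees, $\Delta((L_v)_{v\in G_n})$ is the probability that two copies of $\xi_\emptyset$, independent given $\mathcal G_n$, are different. It tends to zero by martingale convergence.

If \eqref{average} fails, there are $c>0$, states $x\neq x'$ and infinitely many $n$ such that $\lambda_{L_v}(x,x')\geq c$ for at least $cd^n$ vertices $v\in G_n$. Let $\sim$ identify $x$ with $x'$ and nothing else. For these $v$ and all $f$,
\[
(f,(I-L_v)f)\geq c\bigl(f(x)-f(x')\bigr)^2\geq c\,(f,(I-P_\sim)f).
\]
Lemma \ref{hit} gives $\Delta((L_v)_{v\in G_n})\geq c^2\Delta_n(P_\sim)$ for these $n$, which contradicts Lemma \ref{essential}. This proves \eqref{average}.

Let $\gamma_v(\eta_v,\epsilon^v)$ be the first most likely value of $\xi_v$ given $(\eta_v,\epsilon^v)$. It differs from $\xi_v$ with probability at most $\delta_v$. If the factor is self-similar, then neither $\delta_v$ nor $\gamma_v$ depends on $v$. Hence $\delta_v=0$, which is (a).

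For (b), fix $k$. By \eqref{average} there are vertices $v_j$ with $\sum_{u\in\Gamma_k}\delta_{v_ju}\leq2^{-j}$. For a configuration $\omega$ of innovations put
\[
r_j(\omega)=\PP\bigl(\xi_{v_ju}\neq\gamma_{v_ju}(\eta_{v_ju},\omega^u)\text{ for some }u\in\Gamma_k\bigm|\epsilon^{v_j}=\omega\bigr).
\]
Every $\epsilon^{v_j}$ has the law of $\epsilon$, so $r_j(\omega)\to0$ for almost every $\omega$. Fix such an $\omega$, and evaluate $p_u$ and $p'_u$ at $\epsilon=\omega$. There are only finitely many families of maps $S'\to S$ indexed by $\Gamma_k$. So one family $(g_u)$ equals $(\gamma_{v_ju}(\cdot,\omega^u))$ for infinitely many $j$.

Given $\epsilon^{v_j}=\omega$, each of $\xi^{v_j}$ and $\eta^{v_j}$ has a law that does not depend on $j$. For the values of $j$ just selected, the image of $p'_u$ under $g_u$ is within $r_j(\omega)$ of $p_u$ in total variation. Similarly, for $u\in\Gamma_{k-1}$, the set of $(y_1,\dots,y_d)$ violating \eqref{inter} has $\bigotimes_ip'_{ui}$-measure at most $r_j(\omega)$. These discrepancies do not depend on $j$, and so they vanish. We have found the required maps on $\Gamma_k$, for every $k$ and almost every $\omega$. K\"onig's lemma provides them on the whole tree.
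\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
A map carrying $p'_u$ to $p_u$ maps the support of the first onto that of the second. If each process is a factor of the other, Theorem \ref{rigid}(b) applied in both directions shows that these supports have the same size. Every such map is then a bijection. Together with Theorem \ref{rigid}(a), this proves that the stated conditions are necessary.

Conversely, let $(g_u)$ be a relabelling in which $g_u$ is a measurable function of $\epsilon^u$. Given $\epsilon$, the variables $g_u(\eta_u)$ on each level are independent with laws $p_u$, and they obey the recursion $\phi$. So they realize $\xi$ as a factor of $\eta$, and the inverse maps recover $\eta$.
\end{proof}

\section{Mixing of the dynamics}

Assume now that $S$ is finite and $M$ is primitive, with spectral radius $m>1$. Symmetry is not needed. Let $\theta$ be the right eigenvector for $m$ whose smallest entry is $1$. For $L\in\LL$ put $\Theta(L)=\lambda_L^-\theta$, an affine function that vanishes only at $I$. Let $\mu_0=\min_x\mu(x)$.

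We have $\lambda_L(x,x)\geq\mu(x)-\Theta(L)$, and also $\lambda_L(x,x)\geq\mu(x)^2$ because $L\geq\Po$. Thus $\lambda_L(x,x)\geq\beta(L)\mu(x)$, where $\beta(L)=\max(\mu_0,1-\Theta(L)/\mu_0)$. Counting only the configurations in which exactly one daughter carries a disagreement, we obtain
\begin{equation}\label{repel}
\lambda^-_{\QQ L}\geq\beta(L)^{d-1}\lambda_L^-M,\qquad\Theta(\QQ L)\geq m\beta(L)^{d-1}\Theta(L).
\end{equation}
Let $1/m<q\leq1$, and consider a sequence in $\LL$ with $L_0\neq I$ and
\begin{equation}\label{perc}
L_{j+1}=\QQ\bigl((1-q)I+qL_j\bigr).
\end{equation}
By \eqref{repel}, the ratio $\Theta(L_{j+1})/\Theta(L_j)$ is always at least $\mu_0^{d-1}$, and it is at least $1$ when $\Theta(L_j)$ is below a fixed threshold. Hence
\begin{equation}\label{away}
\inf_j\Theta(L_j)>0 .
\end{equation}
Taking $q=1$ and $L_0=\Po$ shows that $L_*\neq I$, as Warren proved in his setting. By Theorem \ref{finite} the process is black.

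\begin{lemma}\label{attract}
For each $c>0$, $\QQ^kL\to L_*$ uniformly over all $L\in\LL$ with $\Theta(L)\geq c$.
\end{lemma}

\begin{proof}
Choose $j$ such that all entries of $M^j$ are positive. By \eqref{repel} there is $\gamma\in(0,1]$, depending on $c$ but not on $L$, such that all off-diagonal entries of the coupling of $\QQ^jL$ are at least $\gamma$. Then $I-\QQ^jL\geq\gamma(I-\Po)\geq\gamma V$, and therefore
\[
\QQ^k\Po\leq\QQ^{j+k}L\leq\QQ^k\bigl(L_*+(1-\gamma)V\bigr).
\]
Both bounds tend to $L_*$, the upper one by Proposition \ref{criterion}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}]
(a) Since $\pi_n=\lambda_*^-M^n\mathbf 1=O(m^n)$, the upper bound follows from \eqref{upper}. For the lower bound we use the percolation method of Hawkes \cite{h} and Lyons \cite{l}. Fix $q\in(1/m,1)$ and $k\geq0$. Independently of everything else, retain each vertex outside $\Gamma_k$ with probability $q$, and retain all of $\Gamma_k$. Let $\Lambda_k$ be the set of rays all of whose vertices are retained.

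By compactness, $Z$ misses $\Lambda_k$ if and only if, for all large $n$, no vertex of $Z_n$ is joined to the root by a retained path. Define $L_j$ by \eqref{perc} with $L_0=L_*$. Apply \eqref{cyl} and average over the percolation one level at a time. For $F\in\HH_l$ and $k\geq l$ this gives
\[
\int\PP(Z\cap\Lambda_k=\emptyset)\,\sigma_F(dZ)=\lim_{j\to\infty}\bigl(F,(\QQ^{k-l}L_j)^{\otimes G_l}F\bigr).
\]
By \eqref{away} and Lemma \ref{attract}, as $k\to\infty$ the right side tends to $(F,L_*^{\otimes G_l}F)=\sigma_F(Z=\emptyset)$.

On the other hand, a set of dimension less than $\log(1/q)/\log d$ can be covered by sets $\partial_u$ with $\sum q^{|u|}$ arbitrarily small. Since $\PP(\Lambda_k\text{ meets }\partial_u)\leq q^{|u|-k}$, such a set almost surely misses every $\Lambda_k$. So the non-empty sets of this kind are $\sigma_F$-null. Now let $q\downarrow1/m$.

(b) Let $F\in\HH_l$ be bounded. The argument following \eqref{first}, with $\mu\otimes\mu$ in place of $\lambda_*$, gives $(F,A_nF)=O(m^n)$. Hence $\|F-e^{-t_nA_n}F\|^2\leq t_n(F,A_nF)\to0$ when $m^nt_n\to0$.

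Suppose next that $m^nt_n\to\infty$. We have $e^{-t_nA_n}=T_n^{\otimes G_n}$, where $T_n=e^{-t_n}I+(1-e^{-t_n})\Po$. Put $x_k=\Theta(\QQ^kT_n)$, suppressing the dependence on $n$. Then $m^nx_0\to\infty$. By \eqref{repel}, $x_{k+1}\geq mx_k(1-Cx_k)$ with $C=(d-1)/\mu_0$. Choose $c>0$ such that $m_1=m(1-Cc)>1$. If $x_0,\dots,x_k<c$, then $x_{k-i}\leq cm_1^{-i}$ for $0\leq i\leq k$, and so
\[
c>x_k\geq m^kx_0\prod_{i\geq1}\bigl(1-Ccm_1^{-i}\bigr).
\]
The product is positive. The first index $k_n$ at which $x_k\geq c$ therefore satisfies $n-k_n\to\infty$. By Lemma \ref{attract}, $\QQ^{n-l}T_n\to L_*$, and
\[
(F,e^{-t_nA_n}F)=\bigl(F,(\QQ^{n-l}T_n)^{\otimes G_l}F\bigr)\longrightarrow\|P_\KK F\|^2 .
\]
So the self-adjoint contractions $e^{-t_nA_n}P_{\HH_n}$ converge weakly to $P_\KK$. Replacing $t_n$ by $2t_n$ shows that their squares do too, and hence the convergence is strong.

(c) Primitivity of the matrix in \cite{w}, which is indexed by ordered pairs, implies that of $M$. Strong resolvent convergence gives $e^{-tm^{-n}A_n}P_{\HH_n}F\to e^{tQ_\infty}F$ for each $t>0$ and $F\in\HH$. Given $s_j\to\infty$, choose an increasing sequence $n_j$ for which the error in this limit, at $t=s_j$ and $n=n_j$, is at most $1/j$. Applying (b) along $n_j$, with $t_{n_j}=s_jm^{-n_j}$, we conclude that $e^{s_jQ_\infty}F\to P_\KK F$.
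\end{proof}

\end{document}
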